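\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\MU}{\underline{\mathcal M}}
\newcommand{\out}{\mathbf n}
\newcommand{\del}{\partial}
\newcommand{\co}{\mathrm{co}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[The Open-Closed Quantum Master Equation]{A Short Proof of the Open-Closed Quantum Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrelson, Voronov, and Z\'u\~niga showed that the fundamental chains of the compactified moduli spaces of bordered Riemann surfaces solve a Batalin-Vilkovisky (BV) Quantum Master Equation (QME). We give a short proof of this theorem, including all signs. Once disconnected surfaces are admitted, the equation says that cutting at a node is inverse to attaching. Its signs are read off from two moduli spaces, each of which is an interval. We also correct a sign and a power of $\hslash$ in the original statement.
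\end{abstract}

\maketitle

\section{Introduction}

The geometric master equation of open-closed string theory goes back to Zwiebach \cite{zwiebach}. For closed strings, Costello \cite{costello} explained the equation through the boundary of the real compactifications of \cite{ksv}. Harrelson, Voronov, and Z\'u\~niga \cite[Theorem 5.1]{hvz} solved the open-closed equation by the fundamental chains of Liu's moduli spaces \cite{liu}, suitably blown up. They orient these spaces using a complex structure constructed in \cite{is}. They then sort the boundary faces into six families and match them with the terms of a recursion, accounting for symmetry factors and working out the signs of two of the families in local coordinates. Finally, they sum the recursion and exponentiate it using the BV algebra axioms.

We prove the exponential form directly, from a single isomorphism of orbifolds. The recursion, its symmetry factors, the BV axioms, and the complex structure of \cite{is} are not needed. We orient each moduli space at the corner where all boundary circles have collapsed, which settles the signs at interior nodes and collapsed circles at once. Every other sign reduces to a sign at one end of an interval whose opposite end is a collapsed circle. There are two such intervals, and the only computation in coordinates is a $2\times2$ determinant. We use the definitions of \cite{hvz}, but none of its results.

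Two ingredients have close precedents. Yu \cite{yu} proves the exponential form of the QME for closed hyperbolic string vertices by cutting disconnected surfaces. Hirschi and Hugtenburg \cite[Section 3]{hh} compute the boundary signs for open stable maps of every genus, using determinant lines of Cauchy-Riemann operators; they too split off boundary circles at interior nodes.

The statement printed in \cite{hvz} needs two corrections: one attaching sign is not well defined, and the power of $\hslash$ in front of $\Delta_{\co}$ is off by one. The normalization of the orientation also matters. We prove the corrected statement for all genera and all numbers of boundary circles and punctures. The remark following Theorem~\ref{main} shows that these adjustments are necessary.

\subsection{Convention on Chains}

Orbifolds need not be effective. A \emph{geometric chain} on an orbifold $X$ with coefficients in a rational local system $\mathcal F$ is a finite sum of triples $(P,f,c)$, where $P$ is a compact oriented orbifold with corners, $f\colon P\to X$ is a map of orbifolds, and $c$ is a section of $f^*\mathcal F$. A triple is linear in $c$, is additive under disjoint union in $P$, and changes sign with the orientation of $P$. Pulling it back to a $k$-sheeted covering of $P$ multiplies it by $k$. This last rule is implicit in \cite{hvz}, where the fundamental chain of $M/G$ is identified with $1/\abs G$ times that of $M$; see \cite{yu} for why it is needed.

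The differential $d$ restricts a triple to $\del P$, the orbifold of pairs consisting of a point of $P$ and a local boundary face through it. We write $\out$ for the outward normal and $\wedge$ for the juxtaposition of orientations. As in \cite{hvz}, the boundary is oriented by
\begin{equation}\label{boundary}
\ori(P)=\ori(\del P)\wedge(-\out).
\end{equation}

\section{The Open-Closed Moduli Space}

By a \emph{surface} we mean a stable bordered Riemann surface with unlabeled interior and boundary punctures. It may be closed, disconnected, or empty. It may have interior nodes (type X), unpunctured boundary circles collapsed to points (type E), and pairs of identified boundary points (type H). \emph{Cutting} such a node replaces it by two interior punctures, one interior puncture, or two boundary punctures, respectively. Stability means that after all nodes are cut, each connected component has
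\[
\chi=2-2g-b-n-m/2<0.
\]
Here $g$ is the genus, and $b$, $n$, $m$ count boundary circles, interior punctures, and boundary punctures. The circles and the numerical invariants of a nodal surface are those of its smoothing, and $\chi$ is added over connected components. Thus $2\chi$ is the Euler characteristic of the double with punctures and nodes deleted, and cutting preserves it. Circles are directed so that the surface lies on their right.

Let $\MM$ be the moduli space of all surfaces. We take its standard structure from \cite[Sections 3 and 4]{liu}. It is an orbifold with corners, compact for each value of $\chi$, of dimension congruent to $b+m$ modulo $2$. Near $\Sigma$, it is the quotient by $\Aut\Sigma$ of a neighborhood of the origin in
\begin{equation}\label{chart}
\Def(\widetilde\Sigma)\times\C^{\{\text{X nodes}\}}\times[0,\infty)^{\{\text{E and H nodes}\}}.
\end{equation}
The first factor deforms the surface $\widetilde\Sigma$ obtained by cutting all nodes. Each other coordinate smooths one node and vanishes exactly where that node persists. These charts come from the deformation theory of the double. In particular, the normal line belonging to a node depends only on the germ of $\Sigma$ there; for an X node with branches $p,q$, it is $T_p\otimes_\C T_q$. Forgetting a puncture, when the result is stable, is a submersion whose fiber is the position of the puncture.

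The \emph{open-closed moduli space} $\MU$ parameterizes surfaces with a real ray in $T_p\otimes_\C T_q$ at every X node. Its charts are obtained from \eqref{chart} by replacing each $\C$ with $[0,\infty)\times S^1$. The part of $\MU$ consisting of connected surfaces of a given type is denoted $\MU^{n,m}_{g,b}/\mathfrak S$ in \cite{hvz}.

We will use one kind of path in $\MM$. To \emph{stretch} a circle of a smooth surface, identify a collar of it with $\{1\le\abs z<R\}$, enlarge the collar to $\{t\le\abs z<R\}$, moving the boundary punctures radially, and let $t\to0$. An unpunctured circle becomes an E node. A punctured circle ends up bounding a disk attached at its center by an X node. The latter limit is stable if the component had at least two interior punctures.

To describe the coefficients, assign anticommuting \emph{letters} to a surface: a letter $e$ to each circle and a letter $p$ to each boundary puncture $p$. A \emph{word} is the product of all the letters, taken with either sign. The two words $\pm w$ of a surface span the stalk of a rank-one local system $\Q^\epsilon$. If $A=p_1\cdots p_k$ lists the punctures of a circle $e$ in their cyclic order, write $\abs A=k$ and $(A)=eA$. A labeling of the surface gives the word $(A_1)\cdots(A_b)$. Rotating $A_i$ by one step multiplies it by $(-1)^{\abs{A_i}-1}$, and exchanging adjacent blocks $(A_i)$, $(A_j)$ multiplies it by $(-1)^{(\abs{A_i}-1)(\abs{A_j}-1)}$. So $\Q^\epsilon$ is the local system of \cite{hvz}.

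\section{Orientation}

\begin{prop}\label{orientation}
There is an isomorphism $o$ from $\Q^\epsilon$ to the orientation sheaf of $\MM$, taking words to orientations, with the following properties.
\begin{enumerate}
\item[(a)] For closed surfaces, $o(1)$ is the complex orientation. For a disjoint union, $o(ww')=o(w)\wedge o(w')$.
\item[(b)] Adding an interior puncture, or joining two interior punctures into an X node, multiplies $o(w)$ by the orientation of the new complex line.
\item[(c)] Adding a boundary puncture $p$ gives $o(wp)=o(w)\wedge\del_p$, where $\del_p$ moves $p$ forward along its circle.
\item[(d)] Turning an interior puncture into an E node $e$ gives $o(we)=o(w)\wedge\out$.
\end{enumerate}
\end{prop}

Since the number of letters has the parity of the dimension, (c) may also be written $o(pw)=\del_p\wedge o(w)$.

\begin{proof}
Suppose first that $m=0$. Fix a topological type and label the components, circles, and punctures. The smooth labeled surfaces form the quotient of a Teichm\"uller space by a group generated by Dehn twists, and each Dehn twist is a translation in suitable Fenchel-Nielsen length and angle coordinates \cite[Chapters 4 and 10]{fm}. This quotient is therefore connected and orientable. So is its compactification, because the smooth surfaces form a connected dense subset of each chart \eqref{chart}.

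The corner where all circles are collapsed is a product of Deligne-Mumford spaces. It is connected and has a complex orientation $o_\C$. Define $o(e_1\cdots e_b)$ to be the orientation that equals
\[
o_\C\wedge\out_1\wedge\dots\wedge\out_b
\]
along this corner. It is alternating in the $e_i$ and independent of the other labels, so it defines $o$ for $m=0$. Each of (a), (b), (d) compares two continuously varying orientations. It may thus be checked after smoothing the nodes of the initial surface and stretching all its circles. There it holds because the product, forgetful, and gluing maps of Deligne-Mumford spaces are holomorphic.

For a surface with boundary punctures $p_1,\dots,p_m$, add enough auxiliary interior punctures that it stays stable when the $p_i$ are forgotten. Let $u$ be a word of the resulting surface with $m=0$, and define $o$ by
\[
o(p_1\cdots p_mu)\wedge o_\C=\del_{p_1}\wedge\dots\wedge\del_{p_m}\wedge o(u),
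\]
where $o_\C$ now orients the positions of the auxiliary punctures. By (b) for $m=0$, two sets of auxiliary punctures give the same result as their union. Hence $o$ is well defined and continuous. Property (c) is built in. The others follow from the case $m=0$, since the vectors $\del_{p_i}$ occur on both sides and anticommute just as the letters do.
\end{proof}

The interior of $\MU$ is the locus of smooth surfaces, so $o$ also identifies $\Q^\epsilon$ with the orientation sheaf of $\MU$. For a connected component $N$ of $\MU$, let $N^*$ be the double cover consisting of surfaces with a chosen word $w$, oriented by $o(w)$. The \emph{fundamental chain} $[N]$ is the projection $N^*\to\MU$ with coefficient $w/2$.

\section{The BV Operator for the Open-Closed Moduli Spaces}

Let $V$ be the complex of geometric chains on $\MU$ with coefficients in $\Q^\epsilon$, graded by codimension. Its product is induced by disjoint union of surfaces and concatenation of words. In the QME, operators are applied only to chains of degree zero, and we only multiply by such chains, so no further Koszul signs arise.

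An \emph{attaching datum} on a surface is an unordered pair $p,q$ of interior punctures with a ray in $T_p\otimes_\C T_q$, or an unordered pair $p,q$ of boundary punctures, or a single interior puncture. Surfaces with one attaching datum form an orbifold $\A=\A_c\sqcup\A_o\sqcup\A_{\co}$, with maps
\[
\MU\xleftarrow{\ \pi\ }\A\xrightarrow{\ a\ }\MU.
\]
The bundle projection $\pi$ forgets the datum, and $a$ makes it into a node of type X, H, or E, respectively. The operators $\Delta_c$, $\Delta_o$, $\Delta_{\co}$ are the three parts of $a_*\pi^!$. Here $\pi^!$ takes the preimage of a chain, and for $\A_c$ it appends to the orientation the counterclockwise rotation $\del_\theta$ of the ray.

On coefficients, $a_*$ acts by a rule $w\mapsto\hat w$. For $\A_c$ it is $\hat w=w$. For $\A_{\co}$ it is $\hat w=we$, where $e$ is the new circle. For $\A_o$ it is
\begin{equation}\label{rule}
u\,e\,p\,q\longmapsto u\,e_1e_2,\qquad\qquad u\,e_1p\,e_2q\longmapsto-u\,e,
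\end{equation}
where $u$ contains the unaffected letters. In the first case, $p$ and $q$ lie on one circle $e$, which splits in two, with $e_1$ coming from the arc from $q$ to $p$. In the second, they lie on circles $e_1$ and $e_2$, which merge into $e$. Both rules are unchanged if the names $p,q$ are exchanged. Substituting $u=(-1)^{\abs A}WAB$, where $W$ is a product of unaffected blocks, puts them in the form used in \cite{hvz}:
\begin{equation}\label{blocks}
W(ApBq)\longmapsto W(A)(B),\qquad W(Ap)(qB)\longmapsto(-1)^{\abs B+1}W(AB).
\end{equation}

By \eqref{chart}, the map $a$ locally identifies $\A$ with the face of $\MU$ on which the new node persists. Let $\out$ be the outward normal to that face.

\begin{prop}\label{signs}
At every point of $\A$, we have $o(\hat w)=\pi^!o(w)\wedge\out$.
\end{prop}

\begin{proof}
For $\A_{\co}$ this is (d). For $\A_c$ it is (b), because polar coordinates on $T_p\otimes_\C T_q$ give $\del_r\wedge\del_\theta=\del_\theta\wedge\out$.

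For $\A_o$ we may work in $\MM$, since the two spaces agree away from X nodes. The validity of $o(\hat w)=o(w)\wedge\out$ for $(\Sigma,p,q)$ is unaffected by deformation. It is also unaffected by adding or stably forgetting a puncture other than $p,q$, by cutting an X node, and by discarding a connected component that contains neither $p$ nor $q$. Indeed, these moves change only the part $u$ of the words in \eqref{rule}, they preserve the normal line at the new node, and by (a)--(c) they change $o(w)$ and $o(\hat w)$ by the same left factor.

So smooth the nodes of $\Sigma$, add two interior punctures to each component, and stretch the circles through $p$ and $q$. Cut off the resulting disks, discard the rest, and forget all boundary punctures but $p,q$. One or two disks remain. Let $D$ be the disk with one interior puncture and one boundary puncture $y$. It has no moduli, so its orientation $o(ey)$ is a sign, which we call $\delta$.

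\emph{Two disks.} Both are copies of $D$. For $w=e_1p\,e_2q$ we have $o(w)=\delta^2=1$ and $\hat w=-e$. The attached surface is the end $t=1$ of the interval of unit disks with interior punctures at $\pm t$. At the end $t=0$, the circle is an E node on a sphere with three special points, so $o(e)$ points outward there, by (a) and (d). It therefore points inward at $t=1$, and $o(\hat w)=\out$, as required.

\emph{One disk.} Add a boundary puncture $y$ on the arc from $q$ to $p$ and forget the interior puncture. For $w=e\,y\,p\,q$ we have $\hat w=e_1y\,e_2$. The attached surface is the end $t=1$ of the interval of annuli $\{t\le\abs z\le1\}$ with $y=1$. At the end $t=0$, the circle $e_2$ is an E node on $D$, so $o(\hat w)=\delta\,\out$ there, by (d). Hence $o(\hat w)=-\delta\,\out$ at $t=1$.

It remains to see that the sign $o(w)$ is $-\delta$. Restore the interior puncture, and realize the disk as the lower half-plane with that puncture at $-i$, with $y=\infty$, and with $p<q$. By (c), the orientation given by $e\,y\,p\,q$ is now $\delta\,\del_p\wedge\del_q$. By (b), it is also $o(w)$ times the complex orientation of
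\[
z=-\frac{p+i}{q-p},
\]
the position of the interior puncture after $(p,q)$ is moved to $(0,1)$. The Jacobian of $(p,q)\mapsto z$ at $(0,1)$ is $\det\left(\begin{smallmatrix}-1&0\\-1&1\end{smallmatrix}\right)=-1$. Thus $o(w)=-\delta$.
\end{proof}

\section{Quantum Master Equation}

Give a component $N$ of $\MU$ the \emph{weight} $\wt(N)=\lambda^{-2\chi}\hslash^{-\chi-(m+n)/2}$. The generating series of \cite{hvz} is
\[
S=\sum_{g,b,n,m}[\MU^{n,m}_{g,b}/\mathfrak S]\,\lambda^{-2\chi}\hslash^{1-(m+n)/2-\chi},
\]
summed over stable types. In other words, $S/\hslash$ is the sum of $\wt(N)[N]$ over the components $N$ that parameterize connected surfaces. Each power of $\lambda$ involves finitely many components, so $S$ and $e^{S/\hslash}$ lie in $V[\hslash^{\pm1/2}][[\lambda]]$. Define $\Delta$ by
\begin{equation}\label{delta}
\hslash\Delta=\hslash\Delta_c+\hslash\Delta_o+\sqrt\hslash\,\Delta_{\co}.
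\end{equation}
The antibracket of $S$ with itself is $\{S,S\}=\Delta(S^2)-2S\,\Delta S$.

\begin{thm}[Harrelson-Voronov-Z\'u\~niga]\label{main}
The series $S$ satisfies
\[
(d+\hslash\Delta)e^{S/\hslash}=0\qquad\text{and}\qquad dS+\hslash\Delta S+\tfrac12\{S,S\}=0.
\]
\end{thm}

\begin{proof}
Disjoint union makes the space of ordered $k$-tuples of connected surfaces a $k!$-sheeted orbifold covering of the space of surfaces with $k$ components. It multiplies weights and, by (a), respects orientations. Therefore
\[
e^{S/\hslash}=\sum_N\wt(N)[N],
\]
where $N$ runs over all components of $\MU$.

By \eqref{chart}, a point of $\del\MU$ is a point of $\MU$ with one distinguished node. Cutting that node gives a surface with an attaching datum, and attaching undoes the cut. Both operations respect stability, isomorphisms, and the charts. So $a$ lifts to an isomorphism of orbifolds with corners
\[
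\A\xrightarrow{\ \sim\ }\del\MU.
\]
The rule $w\mapsto\hat w$ lifts it further to the double covers. There it reverses orientation, by Proposition~\ref{signs} and \eqref{boundary}. Attaching preserves $\chi$ and lowers $m+n$ by $2$, $2$, and $1$ on $\A_c$, $\A_o$, and $\A_{\co}$. It thus multiplies the weight by $\hslash$, $\hslash$, and $\sqrt\hslash$, the coefficients in \eqref{delta}. Hence $\hslash\Delta e^{S/\hslash}=-d\,e^{S/\hslash}$.

The second equation is $\hslash$ times the part of the first that is supported on connected surfaces. Indeed, an attaching datum meets at most two components, so only $S/\hslash$ and $S^2/2\hslash^2$ contribute, and the connected part of $\Delta(S^2)$ is $\{S,S\}$.
\end{proof}

\begin{rem}
Our conventions compare with those printed in \cite{hvz} as follows.

(1) The operator there is $\Delta=\Delta_c+\Delta_o+\sqrt\hslash\,\Delta_{\co}$, which puts $\hslash^{3/2}$ in place of $\sqrt\hslash$ in \eqref{delta}. The two operators agree at $\hslash=1$. For formal $\hslash$, the printed equation fails on the interval of disks with two interior punctures: the coefficient of $\lambda^2\hslash$ in $(d+\hslash\Delta)e^{S/\hslash}$ is a nonzero multiple of its E endpoint.

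(2) The second rule in \eqref{blocks} appears there without the factor $(-1)^{\abs B+1}$. Exchanging the names $p,q$ then changes the result by $(-1)^{\abs A+\abs B}$, so the printed rule does not define an operation on unordered pairs. Distinct faces cannot cancel each other, so Proposition~\ref{signs} shows that ours is the only sign for which $S$ solves the QME.

(3) The orientation there is normalized by (c) and a complex structure on the spaces with one puncture per circle. We use (d), which is exactly the condition that the E faces cancel against $\Delta_{\co}$. If instead one takes the position $re^{i\theta}$ of the puncture on a small hole of radius $r$ to be a positively oriented coordinate, one gets $(-1)^bo$. For that choice, the theorem holds with $\Delta_o$ and $\Delta_{\co}$ negated. This is the same equation, conjugated by the algebra automorphism $(-1)^b$ of $V$.
\end{rem}

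\begin{rem}
The BV axioms were not used above, but they hold with the corrected sign. Write the coefficient of a chain $(P,f,c)$ as a coorientation $\kappa$, so that $o(c)=\ori(P)\wedge\kappa$, and let products concatenate coorientations. Give $\Delta_o$ and $\Delta_{\co}$ the Koszul sign $(-1)^k$ in degree $k$. By \eqref{boundary} and Proposition~\ref{signs}, each of $-d$, $\Delta_c$, $\Delta_o$, $\Delta_{\co}$ then replaces $\kappa$ by $\out\wedge\kappa$. Performing two such operations in the opposite order exchanges two normals, so $\Delta^2=d\Delta+\Delta d=0$. Finally, $\Delta$ is of second order because an attaching datum meets at most two factors of a product.
\end{rem}

\end{document}
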